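\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\di}{\partial}
\newcommand{\dib}{\bar\partial}
\newcommand{\no}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of $f$-H\"older estimates]{A short proof of the
$f$-H\"older estimates for $\dib$ on convex domains of general type in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Khanh's supnorm and $f$-H\"older estimates for $\dib$
on two classes of convex domains of finite or infinite type in $\C^2$. One
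kernel and one elementary integral give both estimates on both classes. The
argument also removes the extra logarithms from the hypothesis and the
conclusion for the second class.
\\[2mm]{\it Mathematics Subject Classification}: 32W05, 32A26, 32T25.
\\[1mm]{\it Key words and phrases}: convex domain, infinite type, support
function, $f$-H\"older estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Om\subset\C^2$ is a bounded domain with smooth boundary, and $U$
is an open neighborhood of the point $0\in b\Om$. Outside $U$ the boundary is
strictly convex, meaning that its second fundamental form is positive definite.
Inside $U$ there is a smooth defining function of one of the two forms
\begin{align}
\rho(z)&=F(|z_1|^2)+r(z),\label{Om1}\\
\rho(z)&=F(|\Re z_1|^2)+r(z).\label{Om2}
\end{align}
Here $r$ is convex and $\di r/\di z_2$ does not vanish. The function $F$ is
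convex and strictly increasing with $F(0)=0$, so $F(t)/t$ is nondecreasing; its
inverse is denoted by $F^*$. Such a domain is locally convex, hence convex. We
write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Om$ and the data
just described.

We want to solve $\dib u=\phi$ for bounded data $\phi$. Classical theorems
provide a H\"older continuous solution on
\begin{itemize}
\item strongly pseudoconvex domains (see \cite{He70,Ra86}),
\item real ellipsoids \cite{DFW86} and all convex domains of finite type
\cite{DFF99},
\item pseudoconvex domains of finite type in $\C^2$ \cite{FK88}.
\end{itemize}
In infinite type, bounded solutions were found by Verdera \cite{Ve84} on certain
rotation-invariant domains, and by Forn\ae ss, Lee and Zhang \cite{FLZ11} for
$F(t^2)=\exp(-1/t^\alpha)$, $\alpha<1$, and $r=\Re z_2$. Khanh \cite{Kh13}
treated general $F$ and $r$ and obtained a modulus of continuity. For $f$
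increasing to $+\infty$, let $\Lambda^f(\Om)$ be the space with norm
\[
\no{u}_f=\no{u}_\infty+\sup_{z,z+h\in\Om}f(|h|^{-1})\,|u(z+h)-u(z)|.
\]
Up to equivalence of norms, only small $|h|$ matter.

\begin{theorem}[Khanh]\label{tK}
Suppose that, for some $\delta>0$, one of the following holds.
\begin{enumerate}
\item[(i)] $\rho$ is given by \eqref{Om1},
$\int_0^\delta|\ln F(t^2)|\,dt<\infty$, and
\[
f(d^{-1})=\Big(\int_0^d\frac{\sqrt{F^*(t)}}{t}\,dt\Big)^{-1}.
\]
\item[(ii)] $\rho$ is given by \eqref{Om2},
$\int_0^\delta|\ln t\cdot\ln F(t^2)|\,dt<\infty$, and
\[
f(d^{-1})=\Big(\int_0^d\frac{\sqrt{F^*(t)}\,\big|\ln\sqrt{F^*(t)}\big|}{t}\,dt
\Big)^{-1}.
\]
\end{enumerate}
Then each bounded $\dib$-closed $(0,1)$-form $\phi$ equals $\dib u$ for some
$u\in\Lambda^f(\Om)$ with $\no{u}_f\lesssim\no{\phi}_\infty$.
\end{theorem}

The proof in \cite{Kh13} treats \eqref{Om1} and \eqref{Om2} separately. For each
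of them it splits the domain of integration according to the relative position
of the two variables, and it estimates the solution and its gradient by
different integrals. A generalized Hardy--Littlewood lemma then gives the
modulus of continuity. The same splitting underlies the $L^p$ estimates of Ha,
Khanh and Raich \cite{HKR14}, and the whole scheme reappears for $\dib_b$ in
\cite{KR16}. None of these steps is needed to prove the following single
statement.

\begin{theorem}\label{tM}
Let $\rho$ be given by \eqref{Om1} or \eqref{Om2}, and suppose that
$\int_0^\delta|\ln F(t^2)|\,dt<\infty$ for some $\delta>0$. Put
\[
\tau(t)=\sqrt{F^*(t)},\qquad \om(d)=\int_0^d\frac{\tau(t)}{t}\,dt .
\]
If $\phi$ is a $(0,1)$-form with coefficients in $L^\infty(\Om)$ and
$\dib\phi=0$ in the sense of distributions, then $\dib u=\phi$ has a solution
with
\begin{equation}\label{main}
\no{u}_\infty\lesssim\no{\phi}_\infty,\qquad
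|u(z)-u(z')|\lesssim\om(|z-z'|)\no{\phi}_\infty\quad(z,z'\in\Om).
\end{equation}
\end{theorem}

Theorem \ref{tK} follows at once. For small $t$, both $|\ln t|$ and
$|\ln\tau(t)|$ exceed $1$. So the integral condition in (ii) implies the one in
(i), and in both parts $f(d^{-1})\om(d)\le1$ for small $d$.

\begin{example}
If $F(t)=t^m$, then $\om(d)=2m\,d^{1/(2m)}$. If $F(t^2)=\exp(-1/t^\alpha)$ near
$0$, with $0<\alpha<1$, then $\om(d)=\frac{\alpha}{1-\alpha}|\ln d|^{1-1/\alpha}$
for small $d$. For \eqref{Om2}, these improve on Theorem \ref{tK}(ii) by the
factors $|\ln d|$ and $\ln|\ln d|$ respectively.
\end{example}

The idea is to replace the linear support function $\Phi$ of $\Om$ by
\[
\Psi=C\,T(\Phi)^2-(\zeta_1-z_1)^2,
\]
where $T$ is a holomorphic version of $\tau$. Then
$|\Psi|\gtrsim(\tau(|\Phi|)+|\zeta-z|)^2$ for both classes of domains. The
kernel is therefore controlled by $|\Phi|$ and $|\zeta-z|$ alone, and the final
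integral is $\int_0^\infty\tau^2(\tau+s)^{-2}ds=\tau$.

Several ingredients have precedents. Correcting $\Phi$ by powers of
$\zeta_j-z_j$ is the device of Diederich, Forn\ae ss and Wiegerinck
\cite{DFW86} for real ellipsoids; what we add is the function $T$, which makes
it work in infinite type. The integral defining $T$ is a complex form of the one
in \cite[Lemma 3.2]{Kh13}, and we bound it from above in the same way. The
transversality behind Lemma \ref{lmeas} is familiar from the work of Polking
\cite{Po91} and Range \cite{Ra92} on convex domains in $\C^2$. The midpoint
inequality in Lemma \ref{lconv} is of Clarkson's type, and estimating kernel
differences directly is standard for singular integrals. All of these facts are
proved below. The only result we quote is Henkin's formula.

\section{Preliminaries}

We may assume that $F$ is defined on $[0,\infty)$. Otherwise, shrink $U$
slightly, keeping inside it the compact set where strict convexity fails, and
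continue $F$ linearly. Let $R$ be the diameter of $\Om$. Since $F(t)/t$ is
nondecreasing,
\begin{equation}\label{tau}
\tau \text{ is increasing},\qquad \tau(t)/\sqrt t\ \text{ is nonincreasing}.
\end{equation}
In particular, $2\tau(d)\le\om(d)$, and $t\lesssim\sqrt t\lesssim\tau(t)$ for
$0<t\le R$. By Tonelli's theorem,
\[
\om(d)=\int_0^{\tau(d)}\ln\frac{d}{F(s^2)}\,ds .
\]
Thus the hypothesis of Theorem \ref{tM} says that $\om$ is finite, and then
$\om(d)\to0$ as $d\to0$.

We use Henkin's formula in the following form (see \cite{He70},
\cite[\S1.12]{HL84} or \cite[Chapter IV]{Ra86}). Let
$g=(g_1,g_2):\Om\times b\Om\to\C^2$ be smooth in $(z,\zeta)$ and holomorphic in
$z$. Suppose that $\Psi=g_1(\zeta_1-z_1)+g_2(\zeta_2-z_2)$ never vanishes, and
put
\begin{equation}\label{k}
k(z,\zeta)=\frac{g_1(\bar\zeta_2-\bar z_2)-g_2(\bar\zeta_1-\bar z_1)}
{\Psi\,|\zeta-z|^2}.
\end{equation}
If $\phi=\phi_1d\bar z_1+\phi_2d\bar z_2$ is $\dib$-closed and smooth on
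$\bar\Om$, then $u=H\phi+K\phi$ solves $\dib u=\phi$, where
\begin{align*}
H\phi(z)&=c_1\int_{b\Om}k(z,\zeta)\,\phi(\zeta)\wedge d\zeta_1\wedge d\zeta_2,\\
K\phi(z)&=c_2\int_\Om\frac{\phi_1(\zeta)(\bar\zeta_1-\bar z_1)
+\phi_2(\zeta)(\bar\zeta_2-\bar z_2)}{|\zeta-z|^4}\,dV(\zeta),
\end{align*}
and $c_1,c_2$ are absolute constants.

Let $n=n(\zeta)\in\C^2$ be the outer unit normal and $\sigma$ the surface
measure of $b\Om$. For $z\in\Om$ and $\zeta\in b\Om$, set
\[
\Phi=\bar n_1(\zeta_1-z_1)+\bar n_2(\zeta_2-z_2),\qquad A=|\Phi|,\qquad
D=|\zeta-z|,\qquad w=\zeta_1-z_1 .
\]
With a dot denoting the real inner product, $\Re\Phi=(\zeta-z)\cdot n$ and
$\Im\Phi=(\zeta-z)\cdot in$. Convexity gives $\Re\Phi>0$. Also
$0<A\le D\le R$, and both $A$ and $D$ are $1$-Lipschitz in $z$.

\begin{lemma}\label{lmeas}
For $z\in\Om$ and $t,s>0$, we have
$\sigma\{\zeta\in b\Om: A<t,\ D<s\}\lesssim ts^2$.
\end{lemma}

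\begin{proof}
Let $(z,\zeta)\in\bar\Om\times b\Om$ be a zero of $\Phi$, and put $v=\zeta-z$.
Then $v$ and $iv$ are tangent to $b\Om$ at $\zeta$. The shape operator $S=dn$ is
symmetric and positive semidefinite on the tangent space. The derivative of
$\Im\Phi(z,\cdot)$ along a tangent vector $X$ is
\[
X\cdot in+v\cdot iSX=X\cdot\big(in-S(iv)\big).
\]
The tangent vector $in-S(iv)$ is not zero. Indeed, $S(iv)=in$ would give
$S(iv)\cdot iv=n\cdot v=0$, and hence $S(iv)=0$ by semidefiniteness.

By compactness, we can therefore cover $\bar\Om\times b\Om$ by finitely many
products $N\times Q$, with $Q$ a coordinate cube in $b\Om$, on each of which
either $|\Phi|\ge c$ or $|\di\Im\Phi/\di x_1|\ge c$. Here $c>0$, and $x_1$ is
the first coordinate on $Q$. In either case, for $z\in N$, the set $\{A<t\}$
meets each $x_1$-segment of $Q$ in a set of length $\lesssim t$. Since
$Q\cap\{D<s\}$ has diameter $\lesssim s$, Fubini's theorem gives the result.
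\end{proof}

\section{Estimates of the kernel}

The special form of $\rho$ enters only through the next lemma.

\begin{lemma}\label{lconv}
There is a constant $C_0>0$ such that, on $\Om\times b\Om$,
\[
|\Re w|\le C_0\,\tau(A),\qquad D\lesssim|w|+\tau(A).
\]
\end{lemma}

\begin{proof}
Write $b\Om=E\cup E'$, where $E\subset U$ is compact and $E'$ is a compact set
of strictly convex points. Put $h=\theta(z-\zeta)$, with $\theta\in(0,\frac12)$
a small constant. The segment $[\zeta,\zeta+2h]$ lies in $\bar\Om$, and
$0<-h\cdot n\le\theta A$.

For $\zeta\in E'$, Taylor's formula gives $|h|^2\lesssim-h\cdot n$. So
$D\lesssim\sqrt A\lesssim\tau(A)$, which implies both claims.

For $\zeta\in E$, the segment lies in $U$. Write $\rho(z)=F(|p(z)|^2)+r(z)$,
where $p(z)$ is $z_1$ or $\Re z_1$. Convexity and the parallelogram law,
followed by the monotonicity of $F(t)/t$, give
\[
\tfrac12\big[F(|a+b|^2)+F(|a-b|^2)\big]\ge F(|a|^2+|b|^2)\ge F(|a|^2)+F(|b|^2).
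\]
Take $a=p(\zeta+h)$ and $b=p(h)$, and use the convexity of $r$ and of $\rho$:
\[
0\ge\tfrac12\big[\rho(\zeta+2h)+\rho(\zeta)\big]\ge\rho(\zeta+h)+F(|p(h)|^2)
\ge\nabla\rho(\zeta)\cdot h+F(|p(h)|^2).
\]
Hence $F(|p(h)|^2)\le\theta|\nabla\rho(\zeta)|A\le A$ for small $\theta$, and so
$\theta|\Re w|\le|p(h)|\le\tau(A)$. Finally, $|n_2|\gtrsim1$ on $E$ because
$\di\rho/\di z_2\ne0$. The identity $\bar n_2(\zeta_2-z_2)=\Phi-\bar n_1w$ then
gives $D\lesssim|w|+A\lesssim|w|+\tau(A)$.
\end{proof}

\begin{lemma}\label{lT}
The function
\[
T(\lambda)=\int_0^\infty\frac{\lambda}{\lambda+F(s^2)}\,ds
\]
is holomorphic for $\Re\lambda>0$. With $\tau=\tau(|\lambda|)$, it satisfies
\[
\Re T(\lambda)\ge\tau/2,\qquad |T(\lambda)|\le2\tau,\qquad
|\lambda T'(\lambda)|\le2\tau .
\]
\end{lemma}

\begin{proof}
Call the integrand $q$. We have $\Re q>0$ for all $s$. For $s\le\tau$ we have
$F(s^2)\le|\lambda|$, that is, $|1-q|\le|q|$, so $\Re q\ge\frac12$. This proves
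the lower bound. Next, $|\lambda+F(s^2)|\ge\max\{|\lambda|,F(s^2)\}$, and
$F(s^2)\ge|\lambda|s^2/\tau^2$ for $s\ge\tau$. Thus $|1-q|\le1$ and
$|q|\le\min\{1,\tau^2/s^2\}$. The last function has integral $2\tau$, and
$\lambda\,\di q/\di\lambda=q(1-q)$. Holomorphy and both upper bounds follow.
\end{proof}

We now define the kernel. With $\bar n=(\bar n_1,\bar n_2)$, let
\[
W=4C_0\,T(\Phi),\qquad g=\frac{W^2}{\Phi}\,\bar n-(w,0),
\qquad\text{so that}\qquad \Psi=W^2-w^2 .
\]
The map $g$ is smooth on $\Om\times b\Om$ and holomorphic in $z$.

\begin{lemma}\label{lk}
The function $\Psi$ has no zeros, and the kernel \eqref{k} satisfies
\[
|k|+A|\nabla_zk|\lesssim M(A,D),\qquad\text{where}\quad
M(t,s)=\frac{\tau(t)^2}{ts\,(\tau(t)+s)^2}.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau(A)$. Lemmas \ref{lconv} and \ref{lT} give
\[
\Re(W\pm w)\ge C_0\tau,\qquad |W|+A|\nabla_zW|\lesssim\tau .
\]
So $\tau+|w|\le\tau+|W|+|W\pm w|\lesssim|W\pm w|$. By the second inequality of
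Lemma \ref{lconv},
\[
|\Psi|=|W+w|\,|W-w|\gtrsim(\tau+D)^2 .
\]
Since $|w|\le R$ and $A\lesssim\tau^2$, we also have
\[
|g|+A|\nabla_zg|\lesssim\tau^2/A,\qquad
A|\nabla_z\Psi|\lesssim\tau^2\lesssim|\Psi| .
\]
The remaining factor $\beta=(\bar\zeta-\bar z)/D^2$ in \eqref{k} satisfies
$|\beta|+A|\nabla_z\beta|\lesssim1/D$, because $A\le D$. The product rule
finishes the proof.
\end{proof}

\section{Supnorm and $f$-H\"older estimates}

\begin{proof}[Proof of Theorem \ref{tM}]
Assume first that $\phi$ is smooth on $\bar\Om$, with $\no{\phi}_\infty\le1$,
and take $u=H\phi+K\phi$ with the kernel just constructed. For $d>0$, put
\[
m_d(t,s)=\min\{1,d/t\}\,M(t,s).
\]
By \eqref{tau}, $M$ and $m_d$ change by at most an absolute factor when $t$ and
$s$ are multiplied by numbers in $[\frac12,2]$. Cut the quadrant into dyadic
rectangles $[t,2t)\times[s,2s)$. By Lemma \ref{lmeas}, the set of $\zeta$ with
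$(A,D)$ in such a rectangle has measure $\lesssim ts^2$, which is comparable to
the mass of the rectangle under $s\,ds\,dt$. Hence, uniformly in $z\in\Om$,
\begin{equation}\label{int}
\begin{split}
\int_{b\Om}m_d(A,D)\,d\sigma
&\lesssim\int_0^\infty\frac{\min\{1,d/t\}}{t}
\int_0^\infty\frac{\tau(t)^2\,ds}{(\tau(t)+s)^2}\,dt\\
&=\om(d)+d\int_d^\infty\frac{\tau(t)}{t^2}\,dt
\le\om(d)+2\tau(d)\le2\om(d),
\end{split}
\end{equation}
where the last two inequalities use \eqref{tau}.

Since $A\le R$, we have $|k|\lesssim m_R(A,D)$. So \eqref{int} with $d=R$ shows
that $|H\phi|\lesssim1$.

Now let $z,z'\in\Om$ and $d=|z-z'|>0$. Write $A',D'$ for the values of $A,D$ at
$(z',\zeta)$. We claim that
\begin{equation}\label{diff}
|k(z,\zeta)-k(z',\zeta)|\lesssim m_d(A,D)+m_d(A',D').
\end{equation}
If $A\ge2d$, then also $D\ge2d$, and both quantities stay within a factor $2$ of
their initial values along the segment $[z,z']\subset\Om$. By Lemma \ref{lk} and
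the mean value inequality, the left side is $\lesssim(d/A)M(A,D)=m_d(A,D)$. If
$A<2d$, then $A'<3d$, and it suffices to bound the two kernels separately by
Lemma \ref{lk}. Integrating \eqref{diff} and applying \eqref{int} at $z$ and at
$z'$, we obtain
\[
|H\phi(z)-H\phi(z')|\lesssim\om(d).
\]

The kernel $B(x)=\bar x/|x|^4$ of $K$ is locally integrable on $\C^2$, so
$|K\phi|\lesssim1$. It also satisfies
\[
|B(x)-B(y)|\lesssim|x-y|^{1/2}\big(|x|^{-7/2}+|y|^{-7/2}\big),
\]
by the mean value inequality if $|x|\ge2|x-y|$ and by the triangle inequality
otherwise. Therefore
$|K\phi(z)-K\phi(z')|\lesssim\sqrt d\lesssim\tau(d)\le\om(d)$. This proves
\eqref{main} for smooth $\phi$.

For general $\phi$, pull it back by dilations of ratio less than $1$ about an
interior point, and mollify. Since $\Om$ is convex, this produces
$\dib$-closed forms $\phi^{(j)}$, smooth on $\bar\Om$, with
$\no{\phi^{(j)}}_\infty\le\no{\phi}_\infty$ and $\phi^{(j)}\to\phi$ as
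distributions. Their solutions satisfy \eqref{main} uniformly. By the
Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a function $u$,
which solves $\dib u=\phi$ and satisfies \eqref{main}.
\end{proof}

\begin{remark}
For \eqref{Om1}, the proof of Lemma \ref{lconv} gives $D\lesssim\tau(A)$.
Henkin's original choice $g=\bar n$ then already satisfies
$|k|+A|\nabla_zk|\lesssim(AD)^{-1}\lesssim M(A,D)$, and Lemma \ref{lT} can be
skipped. For \eqref{Om2}, the function $\Phi$ may vanish along a whole boundary
segment on which $\Re z_1$ is constant. The term $-w^2$ in $\Psi$ supplies the
missing decay in that direction, and this is why no logarithm appears.
\end{remark}

\begin{thebibliography}{DFW86}

\bibitem[DFF99]{DFF99} K. Diederich, B. Fischer and J. E. Forn\ae ss,
\emph{H\"older estimates on convex domains of finite type},
Math. Z. \textbf{232} (1999), 43--61.

\bibitem[DFW86]{DFW86} K. Diederich, J. E. Forn\ae ss and J. Wiegerinck,
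\emph{Sharp H\"older estimates for $\dib$ on ellipsoids},
Manuscripta Math. \textbf{56} (1986), 399--417.

\bibitem[FK88]{FK88} C. Fefferman and J. J. Kohn,
\emph{H\"older estimates on domains of complex dimension two and on three
dimensional CR manifolds}, Adv. Math. \textbf{69} (1988), 223--303.

\bibitem[FLZ11]{FLZ11} J. E. Forn\ae ss, L. Lee and Y. Zhang,
\emph{On supnorm estimates for $\dib$ on infinite type convex domains in
$\C^2$}, J. Geom. Anal. \textbf{21} (2011), 495--512.

\bibitem[HKR14]{HKR14} L. K. Ha, T. V. Khanh and A. Raich,
\emph{$L^p$ estimates for the $\dib$-equation on a class of infinite type
domains}, Internat. J. Math. \textbf{25} (2014), 1450106.

\bibitem[He70]{He70} G. M. Henkin,
\emph{Integral representation of functions in strictly pseudoconvex domains and
applications to the $\dib$-problem}, Math. USSR Sb. \textbf{11} (1970),
273--281.

\bibitem[HL84]{HL84} G. M. Henkin and J. Leiterer,
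\emph{Theory of Functions on Complex Manifolds}, Birkh\"auser, 1984.

\bibitem[Kh13]{Kh13} T. V. Khanh,
\emph{Supnorm and $f$-H\"older estimates for $\dib$ on convex domains of general
type in $\C^2$}, J. Math. Anal. Appl. \textbf{403} (2013), 522--531;
arXiv:1206.3702.

\bibitem[KR16]{KR16} T. V. Khanh and A. Raich,
\emph{Zero sets of functions in the Nevanlinna class and the $\dib_b$-equation
on convex domains of general type in $\C^2$}, arXiv:1605.06985.

\bibitem[Po91]{Po91} J. C. Polking,
\emph{The Cauchy--Riemann equations in convex domains},
Proc. Sympos. Pure Math. \textbf{52}, Part 3 (1991), 309--322.

\bibitem[Ra86]{Ra86} R. M. Range,
\emph{Holomorphic Functions and Integral Representations in Several Complex
Variables}, Springer, 1986.

\bibitem[Ra92]{Ra92} R. M. Range,
\emph{On H\"older and BMO estimates for $\dib$ on convex domains in $\C^2$},
J. Geom. Anal. \textbf{2} (1992), 575--584.

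\bibitem[Ve84]{Ve84} J. Verdera,
\emph{$L^\infty$-continuity of Henkin operators solving $\dib$ in certain weakly
pseudoconvex domains of $\C^2$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{99}
(1984), 25--33.

\end{thebibliography}

\end{document}
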